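\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[comma]{natbib}
\usepackage{geometry}

\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\vect}[1]{\boldsymbol{#1}}
\newcommand{\matr}[1]{\boldsymbol{#1}}

\newtheorem{Def}{Definition}
\newtheorem{Theo}{Theorem}
\newtheorem{Res}{Result}
\newenvironment{Proo}[1]{\par\medskip\noindent\textbf{Proof of #1.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Bayesian Spatial Inversion without a Grid and\\ Conjugate Hermite Gaussian Prior Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a random field on $\R^m$ can be stationary, mixing and non-Gaussian, and still have closed form prior and posterior distributions under every Gauss-linear likelihood. We construct finitely dependent fields with continuous paths for which every finite vector of point values and local averages has a Gaussian-times-polynomial law. The degree of the polynomial is bounded in terms of the study window alone, the bound is linear in the volume of the window, and conditioning does not increase it. These fields are dense among all stationary fields, so they can be skewed or multi-modal. Two converse results follow. Among fields with finite moments, the linear growth is optimal under finite dependence, and a weakly mixing field described by a bounded number of parameters is Gaussian. Lastly, a stationary field whose local averages are selection Gaussian, with any number of auxiliary variables, is a Gaussian field plus a random constant. In particular it is ergodic only if it is Gaussian.
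\end{abstract}

\section{Introduction}

In spatial inversion a variable $\{r(x);\,x\in\R^m\}$ is to be recovered from noisy point values, block averages or convolutions $\vect d$. The Bayesian solution is the posterior distribution
\begin{align*}
f(\vect r|\vect d)=[f(\vect d)]^{-1}\times f(\vect d|\vect r)f(\vect r),
\end{align*}
where $\vect r$ collects the values and averages of interest. A Gaussian prior has three virtues. It is defined on the continuum, so that all grids and supports are described consistently. It can be stationary and mixing, so that one realization is informative about the model. And $f(\vect r)$, $f(\vect d)$ and $f(\vect r|\vect d)$ have closed forms. It cannot, however, represent skewness or several modes.

The non-Gaussian priors known to us give up at least one of these virtues. \citet{OR} introduced the conjugate class of selection Gaussian priors, which can be multi-modal, and pointed out that their model is tied to its grid. The same difficulty affects the skewed models of \citet{KM}, \citet{AN} and \citet{RO}, see \citet{MF} and \citet{Mah}; the search for valid models of this type continues in \citet{WG}. Student-$t$ fields \citep{RoO,SWG} and skew Gaussian processes \citep{BAP} are grid-free and conjugate, but their non-Gaussianity is carried by finitely many global variables, which spoils ergodicity, see also \citet{GZ}. The fields of \citet{ZE} and \citet{WB} are grid-free and ergodic, but lack closed forms for general averages and posteriors.

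The main contribution of this paper is to show that the three virtues are compatible with essentially arbitrary non-Gaussian behaviour, and to determine what this costs in parameters. We construct a conjugate class whose stationary, finitely dependent members are dense among all stationary fields. The number of parameters needed to describe a linear response does not depend on any grid, and grows linearly with the volume of the window. We prove that it cannot grow more slowly. We also prove that selection Gaussian distributions cannot play the same role.

Several ingredients are classical. Gaussian densities times polynomials are the Gram--Charlier densities, and their approximation power is the basis of \citet{GN}. Exact updating in families of growing finite order appears in the filters of \citet{CG}. On a lattice one may simply filter independent variables with such densities, as in \citet{CM}. Non-Gaussian components at random locations are used by \citet{GPA}, and our random partition combines the hard-core process of \citet{Mat} with the dead leaves model of \citet{Math}. The new point is that averaging over such a partition gives stationarity and finite dependence on the continuum without destroying the closed form. Our lower bound extends the work of \citet{Ver} on spherically invariant processes, where the law of a linear response depends on its variance alone, to any finite number of parameters. Its use of linear forms in independent copies goes back to \citet{Marc} and \citet{Lin}.

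We write $\phi_n(\cdot;\vect\mu,\matr\Sigma)$ for the Gaussian pdf, $\Ball(x,R)$ for a closed ball, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^m)$. \emph{Stationary} means strictly stationary, measurable and mean-square continuous. A field has \emph{range} $\ell$ if its restrictions to any two sets more than $\ell$ apart are independent, and is then \emph{finitely dependent}. It is \emph{weakly mixing} if the translations have no non-constant eigenfunction. Finite dependence implies mixing, which implies weak mixing and ergodicity.

Section 2 defines the class, constructs its stationary members and gives the posterior model. Section 3 contains the lower bounds on the number of parameters. Section 4 treats selection Gaussian fields, and Section 5 lists conclusions and limitations. All proofs are in the Appendix.

\section{Bayesian Spatial Inversion}

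A \emph{window} is a bounded set $W\subset\R^m$. A \emph{response on $W$} is a variable
\begin{align*}
r(\theta)=\int r(x)\,\theta(dx),
\end{align*}
where $\theta$ is a finite signed measure concentrated on $W$. Point values, finite differences, block averages and convolutions with a wavelet of bounded support are responses. We seek priors for which every finite vector of responses has an explicit law, before and after conditioning.

\subsection{Generalization by Polynomials}

\begin{Def}[Hermite Gaussian vectors and fields]\label{def:H}
A random $n$-vector $\vect r$ is Hermite Gaussian of order $K$, with parameters $(\vect\mu,\matr\Sigma,P)$, if
\begin{align}\label{eq:mgf}
\E\exp\{\vect t^T\vect r\}=\exp\{\vect t^T\vect\mu+\tfrac12\vect t^T\matr\Sigma\vect t\}\times P(\vect t),\qquad \vect t\in\R^n,
\end{align}
where $\matr\Sigma$ is positive semi-definite and $P$ is a real polynomial of degree at most $K$.

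A field with continuous paths is Hermite Gaussian if for each window $W$ there is a finite $K(W)$ such that every finite vector of responses on $W$ is Hermite Gaussian of order $K(W)$.
\end{Def}

If $\matr\Sigma$ is non-singular, Expression \ref{eq:mgf} says that
\begin{align*}
f(\vect r)=P(\nabla_{\mu})\,\phi_n(\vect r;\vect\mu,\matr\Sigma),
\end{align*}
which is a Gaussian pdf times a polynomial of degree at most $K$. Conversely, every pdf of this form satisfies Expression \ref{eq:mgf}. Order zero is the Gaussian case. Linear maps, and addition of an independent Gaussian vector, preserve the order. Note that $K(W)$ may not depend on $n$: refining a grid inside $W$ leaves the order unchanged.

\subsection{Likelihood Model}

Let $\vect r$ contain the responses of interest and the responses that are measured. The likelihood is Gauss-linear,
\begin{align}\label{eq:lik}
[\vect d|\vect r]=\matr H\vect r+\vect e_{d|r},
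\end{align}
where $\matr H$ is any $(n_d\times n)$-matrix and $\vect e_{d|r}$ is an independent centred Gaussian vector with covariance matrix $\matr\Sigma_{d|r}$.

\subsection{Prior Model}\label{sec:prior}

The prior is a kernel smoothing of a noise that is assembled from non-Gaussian patches. Its parameters are:
\begin{itemize}
\item a continuously differentiable kernel $\kappa$ that vanishes outside $\Ball(0,1)$;
\item a radius $R>0$ and orthonormal functions $\vect e=(e_1,\dots,e_N)$ that vanish outside $\Ball(0,R)$;
\item a Hermite Gaussian $N$-vector $\vect\xi$ of order $D$ with parameters $(\vect 0,\matr I_N,P_0)$.
\end{itemize}
Let $Z$ be Gaussian white noise independent of $\vect\xi$, and let $\Pi$ be the orthogonal projection on the span of $e_1,\dots,e_N$. The \emph{leaf noise} is white noise with $N$ coordinates replaced by $\vect\xi$,
\begin{align*}
w_0(g)=Z(g-\Pi g)+\vect\xi^T\langle g,\vect e\rangle,\qquad g\in L^2(\R^m).
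\end{align*}

Take a Poisson process of unit intensity, and call a point a \emph{germ} if no other point lies within distance one. Give each germ $z$ an independent uniform priority and an independent copy $w_z$ of the leaf noise. The \emph{cell} $C_z$ is the part of the leaf $\Ball(z,R)$ that is not covered by a leaf of higher priority. Let $C_\emptyset$ be the set covered by no leaf, and let $Z_\emptyset$ be a further independent white noise.

\begin{Def}[Leaf field]\label{def:leaf}
For $g\in L^2(\R^m)$ with bounded support, put
\begin{align*}
w(g)=Z_\emptyset(g1_{C_\emptyset})+\sum_z w_z\big((g1_{C_z})(z+\cdot)\big).
\end{align*}
The leaf field is $r(x)=w(\kappa_x)$, where $\kappa_x=\kappa(x-\cdot)$.
\end{Def}

\begin{Theo}[Existence and density]\label{th:prior}\mbox{}
\begin{description}
\item[A.] Every leaf field is stationary, has range $2R+4$, and has a version that is a Hermite Gaussian field. There is a constant $C$ such that $K([0,L]^m)\le CL^m$ for all $L\ge1$.
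\item[B.] For every stationary field $y$ there are leaf fields $r_1,r_2,\dots$ such that every finite vector of responses of $r_j$ converges in distribution to the corresponding vector for $y$.
\end{description}
\end{Theo}

The parameters in Expression \ref{eq:mgf} are as follows. For responses $\theta_1,\dots,\theta_n$, put $g_i=\int\kappa_x\,\theta_i(dx)$ and $g_t=\sum_it_ig_i$. Then $\vect\mu=\vect 0$, $\Sigma_{ij}=\langle g_i,g_j\rangle$ and
\begin{align}\label{eq:P}
P(\vect t)=\E\prod_z P_0\big(\langle g_t1_{C_z},\vect e(\cdot-z)\rangle\big).
\end{align}
Two facts make this a polynomial. The Gaussian factor is the same for every partition, and the hard core bounds the number of cells that meet a window.

Item B shows how rich the class is. Applied to the sign of a continuous stationary Gaussian field, it gives leaf fields whose marginal pdf is continuous and concentrated near $\pm1$, hence multi-modal. Any other marginal law with finite variance, and any stationary mosaic with finitely many values, can be approximated in the same way.

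For $R\le1/2$ the leaves are disjoint. Expanding the product in Expression \ref{eq:P} then gives the finite sum
\begin{align*}
P(\vect t)=1+\sum_{j\ge1}\frac1{j!}\int\rho_j(z_1,\dots,z_j)\prod_{i=1}^j\big[P_0(\langle g_t,\vect e(\cdot-z_i)\rangle)-1\big]\,dz_1\cdots dz_j .
\end{align*}
Here the product density $\rho_j$ of the germs equals $\exp\{-\vol\bigcup_i\Ball(z_i,1)\}$ if the $z_i$ are more than one apart, and zero otherwise.

As an example, take $N=1$, smooth non-negative $\kappa$ and $e_1$, and $P_0(v)=1+cv^3+v^4/12$. This defines a pdf for $\vect\xi$ when $|c|$ is small. Since $P$ has no terms of degree one or two, the covariance is exactly $\matr\Sigma$. The marginal law has positive excess kurtosis, and is skewed if $c\ne0$. After scaling $\kappa$ down, the spectral density of the field lies below any given Mat\'ern spectral density. Adding an independent Gaussian field then yields a mixing, skewed Hermite Gaussian field with exactly that Mat\'ern covariance.

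\subsection{Posterior Model}

Let $\vect r$ have parameters $(\vect\mu,\matr\Sigma,P)$, and assume that $\matr S=\matr H\matr\Sigma\matr H^T+\matr\Sigma_{d|r}$ is non-singular. Define
\begin{align*}
\vect a&=\matr H^T\matr S^{-1}(\vect d-\matr H\vect\mu), & \matr B&=\matr H^T\matr S^{-1}\matr H,\\
\vect\mu_{r|d}&=\vect\mu+\matr\Sigma\vect a, & \matr\Sigma_{r|d}&=\matr\Sigma-\matr\Sigma\matr B\matr\Sigma,
\end{align*}
so that the second line contains the usual kriging expressions. Define also the polynomial
\begin{align*}
Q(\vect v)=\sum_{j=0}^{\lfloor K/2\rfloor}\frac{1}{j!}\Big(-\frac12\nabla^T\matr B\nabla\Big)^jP(\vect v).
\end{align*}

\begin{Theo}[Conjugacy]\label{th:post}
Let $\vect r$ be Hermite Gaussian of order $K$, and let $\vect d$ be given by Expression \ref{eq:lik}. Then
\begin{align*}
f(\vect d)=\phi_{n_d}(\vect d;\matr H\vect\mu,\matr S)\times Q(\vect a),
\end{align*}
and $[\vect r|\vect d]$ is Hermite Gaussian of order $K$ with parameters $(\vect\mu_{r|d},\matr\Sigma_{r|d},P_{r|d})$, where
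\begin{align*}
P_{r|d}(\vect t)=[Q(\vect a)]^{-1}\times Q\big(\vect a+(\matr I_n-\matr B\matr\Sigma)\vect t\big).
\end{align*}
This holds for almost every $\vect d$, and for every $\vect d$ if $\matr\Sigma_{d|r}$ is non-singular. In the latter case the posterior of a Hermite Gaussian field is a Hermite Gaussian field, with the same order on each window that carries the observed responses.
\end{Theo}

Thus neither the normalizing constant nor the posterior involves a Gaussian set probability. The posterior expectation is the kriging predictor plus a rational correction,
\begin{align*}
\E\{\vect r|\vect d\}=\vect\mu_{r|d}+(\matr I_n-\matr\Sigma\matr B)\,\nabla Q(\vect a)/Q(\vect a).
\end{align*}
The locationwise maximum posterior predictor is a root of a polynomial of degree at most $K+1$. Simulation can be done sequentially, since the conditional law of one coordinate given the previous ones is again Hermite Gaussian.

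By Theorem \ref{th:prior}B, these formulas approximate Bayesian inversion under any stationary prior. Indeed, for non-singular $\matr\Sigma_{d|r}$ the likelihood is positive, bounded and continuous in $\vect r$. Convergence of the priors in distribution therefore implies convergence of the posteriors for every $\vect d$.

\section{Number of Model Parameters}

A Gaussian response has two parameters, however large the window. We now ask whether some other closed form could share this property. The following count is generous, since it concerns scalar responses only and allows arbitrary families.

\begin{Def}[Parameter count]\label{def:p}
Let $r$ have finite moments of all orders. The count $p(W)$ is the least $p$ for which the laws of all finite sums $\sum_ia_ir(x_i)$, $x_i\in W$, lie in a countable union of families, each indexed by a subset of $\R^p$ on which every moment is locally Lipschitz. If there is no such $p$, then $p(W)=\infty$.
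\end{Def}

A Hermite Gaussian field has $p(W)\le K(W)+2$, because the moments of a response are polynomials in its parameters. Let $\mathcal K$ be the $\sigma$-field generated by the eigenfunctions of the translations of $r$. It carries the global variables and periodic phases of the field, and it is trivial exactly when $r$ is weakly mixing.

\begin{Theo}[Lower bounds]\label{th:count}
Let $r$ be stationary with finite moments of all orders.
\begin{description}
\item[A.] If $\sup_Wp(W)<\infty$, then $r$ is Gaussian conditionally on $\mathcal K$. In particular, if $r$ is also weakly mixing, it is Gaussian.
\item[B.] If $r$ is finitely dependent and not Gaussian, there is a $c>0$ such that $p([0,L]^m)\ge cL^m$ for all large $L$.
\end{description}
\end{Theo}

Item A explains why closed form priors with a fixed number of parameters rely on global variables: no other mechanism exists. Item B and Theorem \ref{th:prior}A together show that a non-Gaussian leaf field has $p([0,L]^m)$ of exact order $L^m$, and that no finitely dependent non-Gaussian field with finite moments does better.

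\section{Case Study - Selection Gaussian Fields}

We return to the class of \citet{OR}.

\begin{Def}[Selection Gaussian vector]\label{def:S}
Let $(\vect r,\vect\nu)$ be jointly Gaussian, where the auxiliary vector $\vect\nu$ has a non-singular covariance matrix. Let $\mathcal A=\prod_j\mathcal A_j$, where each $\mathcal A_j$ is a non-empty finite union of intervals of positive length. Then $[\vect r|\vect\nu\in\mathcal A]$ is selection Gaussian.
\end{Def}

This includes their spatial priors with coupling $|\gamma|<1$, as well as the skew-normal, closed skew-normal and unified skew-normal laws \citep{AA}. The inconsistency results of \citet{MF} and \citet{Mah} concern particular constructions. One might hope that a better choice of parameters, or many more auxiliary variables, would give a grid-free ergodic model. The next theorem excludes this.

\begin{Theo}[Rigidity]\label{th:sel}
Let $r$ be stationary. Assume that every finite vector of averages $\int\theta(x)r(x)\,dx$, with integrable kernels $\theta$ of bounded support, is selection Gaussian. The number of auxiliary variables and all other parameters may depend on the vector in any way. Then
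\begin{align*}
r(x)=r_G(x)+\beta,
\end{align*}
where $r_G$ is a stationary Gaussian field and $\beta$ is a random scalar independent of $r_G$. If $r$ is ergodic, it is Gaussian.

The same holds with point values in place of averages, provided that the number of auxiliary variables is bounded on each window.
\end{Theo}

A selection Gaussian $\beta$ gives fields that satisfy the hypothesis, so the constant cannot be removed. The proof rests on the fact that the law of a response determines how many auxiliary variables load on it. This number turns out to be bounded on each window, and finitely many auxiliary variables cannot be moved by a continuous group of translations.

\section{Concluding remarks}

Closed form Bayesian spatial inversion does not require Gaussianity, a grid, or the loss of ergodicity. Hermite Gaussian fields are conjugate for all Gauss-linear likelihoods, and their finitely dependent stationary members approximate every stationary prior. Their parameter count grows at the smallest rate possible under finite dependence. Selection Gaussian laws admit no such construction.

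The results have limitations. A polynomial of order $K$ in $n$ variables has $\binom{n+K}{K}$ coefficients. This is polynomial in the number of nodes for a fixed window, but it grows at least exponentially when the window grows at fixed resolution. The coefficients are integrals over the partition and must be computed once. The approximation in Theorem \ref{th:prior}B comes without a rate, and we have made no numerical study.

The moment condition in Theorem \ref{th:count}A cannot simply be dropped, since the responses of a symmetric stable moving average form a one-parameter family. We do not know whether the linear bound of Theorem \ref{th:count}B holds for all weakly mixing fields. Nor do we know whether Theorem \ref{th:sel} holds for point values with an unbounded number of auxiliary variables.

\begin{thebibliography}{99}\small
\bibitem[Allard and Naveau(2007)]{AN} Allard, D. and Naveau, P. (2007). A new spatial skew-normal random field model. \emph{Comm. Statist. Theory Methods} 36, 1821--1834.
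\bibitem[Arellano-Valle and Azzalini(2006)]{AA} Arellano-Valle, R. B. and Azzalini, A. (2006). On the unification of families of skew-normal distributions. \emph{Scand. J. Statist.} 33, 561--574.
\bibitem[Benavoli et al.(2021)]{BAP} Benavoli, A., Azzimonti, D. and Piga, D. (2021). A unified framework for closed-form nonparametric regression, classification, preference and mixed problems with skew Gaussian processes. \emph{Machine Learning} 110; arXiv:2012.06846.
\bibitem[Chaleyat-Maurel and Genon-Catalot(2006)]{CG} Chaleyat-Maurel, M. and Genon-Catalot, V. (2006). Computable infinite-dimensional filters with applications to discretized diffusion processes. \emph{Stochastic Process. Appl.} 116, 1447--1467.
\bibitem[Contaldi and Magueijo(2001)]{CM} Contaldi, C. R. and Magueijo, J. (2001). Generating non-Gaussian maps with a given power spectrum and bispectrum. \emph{Phys. Rev. D} 63, 103512.
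\bibitem[Einsiedler and Ward(2011)]{EW} Einsiedler, M. and Ward, T. (2011). \emph{Ergodic Theory with a View towards Number Theory}. Springer.
\bibitem[Gallant and Nychka(1987)]{GN} Gallant, A. R. and Nychka, D. W. (1987). Semi-nonparametric maximum likelihood estimation. \emph{Econometrica} 55, 363--390.
\bibitem[Genton and Zhang(2012)]{GZ} Genton, M. G. and Zhang, H. (2012). Identifiability problems in some non-Gaussian spatial random fields. \emph{Chilean J. Statist.} 3, 171--179.
\bibitem[Gon\c{c}alves et al.(2022)]{GPA} Gon\c{c}alves, F. B., Prates, M. O. and Aguilar, G. A. S. (2022). The Poisson-Gaussian mixture process: a flexible and robust approach for non-Gaussian geostatistical modeling. arXiv:2203.06437.
\bibitem[Kechris(1995)]{Kec} Kechris, A. S. (1995). \emph{Classical Descriptive Set Theory}. Springer.
\bibitem[Kim and Mallick(2004)]{KM} Kim, H.-M. and Mallick, B. K. (2004). A Bayesian prediction using the skew Gaussian distribution. \emph{J. Statist. Plann. Inference} 120, 85--101.
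\bibitem[Linnik(1953)]{Lin} Linnik, Yu. V. (1953). Linear forms and statistical criteria, I, II. \emph{Ukrain. Mat. Zh.} 5.
\bibitem[Mahmoudian(2018)]{Mah} Mahmoudian, B. (2018). On the existence of some skew-Gaussian random field models. \emph{Statist. Probab. Lett.} 137, 331--335.
\bibitem[Marcinkiewicz(1939)]{Marc} Marcinkiewicz, J. (1939). Sur une propri\'et\'e de la loi de Gauss. \emph{Math. Z.} 44, 612--618.
\bibitem[Mat\'ern(1960)]{Mat} Mat\'ern, B. (1960). \emph{Spatial Variation}. Medd. Statens Skogsforskningsinstitut 49.
\bibitem[Matheron(1968)]{Math} Matheron, G. (1968). Mod\`ele s\'equentiel de partition al\'eatoire. Technical report, Centre de Morphologie Math\'ematique, Fontainebleau.
\bibitem[Minozzo and Ferracuti(2012)]{MF} Minozzo, M. and Ferracuti, L. (2012). On the existence of some skew-normal stationary processes. \emph{Chilean J. Statist.} 3, 157--170.
\bibitem[Omre and Rimstad(2018)]{OR} Omre, H. and Rimstad, K. (2018). Bayesian spatial inversion and conjugate selection Gaussian prior models. arXiv:1812.01882.
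\bibitem[Rimstad and Omre(2014)]{RO} Rimstad, K. and Omre, H. (2014). Skew-Gaussian random fields. \emph{Spatial Statistics} 10, 43--62.
\bibitem[R{\o}islien and Omre(2006)]{RoO} R{\o}islien, J. and Omre, H. (2006). T-distributed random fields: a parametric model for heavy-tailed well-log data. \emph{Math. Geol.} 38, 821--849.
\bibitem[Shah et al.(2014)]{SWG} Shah, A., Wilson, A. G. and Ghahramani, Z. (2014). Student-$t$ processes as alternatives to Gaussian processes. \emph{Proc. AISTATS}.
\bibitem[Vershik(1964)]{Ver} Vershik, A. M. (1964). Some characteristic properties of Gaussian stochastic processes. \emph{Teor. Veroyatnost. i Primenen.} 9, 390--394.
\bibitem[Wallin and Bolin(2015)]{WB} Wallin, J. and Bolin, D. (2015). Geostatistical modelling using non-Gaussian Mat\'ern fields. \emph{Scand. J. Statist.} 42, 872--890.
\bibitem[Wang and Genton(2024)]{WG} Wang, K. and Genton, M. G. (2024). A generalized unified skew-normal process with neural Bayes inference. arXiv:2411.17400.
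\bibitem[Zhang and El-Shaarawi(2010)]{ZE} Zhang, H. and El-Shaarawi, A. (2010). On spatial skew-Gaussian processes and applications. \emph{Environmetrics} 21, 33--47.
\end{thebibliography}

\newpage
\appendix
\noindent\textbf{\Large Appendix}

\medskip\noindent
We write $\|\cdot\|_2$ for the root mean square and $|\theta|$ for the total variation norm. For a stationary field, $\|r(\theta)\|_2\le|\theta|\,\|r(0)\|_2$.

\section{Hermite Gaussian Model}

The proof of density uses the following finite-dimensional fact.

\begin{Res}[Approximation of vectors]\label{res:approx}
For every square integrable $N$-vector $\vect\eta$ and every $\epsilon>0$, there is a Hermite Gaussian $\vect\xi$ with parameters $(\vect 0,\matr I_N,P_0)$ that can be coupled with $\vect\eta$ so that $\E|\vect\xi-\vect\eta|^2\le\epsilon$.
\end{Res}

\begin{Proo}{Result \ref{res:approx}}
After truncating $\vect\eta$ and adding a small bounded noise, we may assume that it has a bounded pdf $f$ with bounded support. Let $\phi$ be the standard Gaussian pdf on $\R^N$. The measure $(1+|u|^2)\phi(u)\,du$ has exponential moments, so polynomials are dense in its $L^2$ space. Choose polynomials $p_j$ converging to $\sqrt{f/\phi}$ in this space. By Cauchy--Schwarz,
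\[
\int|p_j^2\phi-f|\,(1+|u|^2)\,du\to0 .
\]
The normalized pdfs proportional to $p_j^2\phi$ therefore converge to $f$ weakly and with their second moments. This is convergence in the quadratic Wasserstein distance.
\end{Proo}

\begin{Proo}{Theorem \ref{th:prior}}
\textbf{Item A.} The leaf noise satisfies $\E e^{w_0(g)}=e^{\|g\|^2/2}P_0(\langle g,\vect e\rangle)$. Given the germs and their priorities, the terms in Definition \ref{def:leaf} are independent. The cells and $C_\emptyset$ partition $\R^m$, so the squared norms of the pieces of $g$ add up to $\|g\|^2$. Hence
\begin{align}\label{eq:key}
\E e^{w(g)}=e^{\|g\|^2/2}\;\E\prod_zP_0\big(\langle g1_{C_z},\vect e(\cdot-z)\rangle\big).
\end{align}

Let $g$ vanish outside $W+\Ball(0,1)$. Since $P_0(\vect 0)=1$, only germs within distance $R+1$ of $W$ contribute. The balls of radius $1/2$ around the germs are disjoint, so there are at most
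\[
M(W)=\vol\big(W+\Ball(0,R+\tfrac32)\big)\big/\vol\Ball(0,\tfrac12)
\]
such germs. Each inner product in Expression \ref{eq:key} is at most $\|g\|$ in absolute value.

It follows that $\E e^{\pm w(g)}$ is bounded uniformly over such $g$ with $\|g\|=1$. By linearity, $\E w(g)^{2j}\le C_j\|g\|^{2j}$ for all $j$. Since $x\mapsto\kappa_x$ is Lipschitz in $L^2$, Kolmogorov's criterion gives a version of $r$ with continuous paths. As $w$ is linear and continuous in mean square, $r(\theta)=w(\int\kappa_x\,\theta(dx))$.

Now insert $g=g_t$ from Section \ref{sec:prior} in Expression \ref{eq:key}. The product is a polynomial in $\vect t$ of degree at most $DM(W)$ with bounded random coefficients. Its expectation is a polynomial with the same degree bound. This proves Expression \ref{eq:P} and $K(W)\le DM(W)$, which is at most $CL^m$ for a cube of side $L\ge1$.

The right side of Expression \ref{eq:key} is invariant under translation of $g$, so $r$ is stationary. Consider two responses whose supports are more than $2R+4$ apart. The corresponding functions $g_1,g_2$ have supports more than $2R+2$ apart, and no leaf meets both. For $g=g_1+g_2$ the product splits into two factors. The $i$th depends only on the Poisson points, with their priorities, within distance $R+1$ of the support of $g_i$. These two regions are disjoint, so Expression \ref{eq:key} factorizes. As the responses were arbitrary, $r$ has range $2R+4$.

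\medskip
\textbf{Item B.} Fix $\rho,\epsilon>0$. For an integrable function $g$ write $y(g)=\int gy$. We choose the parameters in four steps.

(i) By mean-square continuity, choose $\kappa\ge0$ with integral one and support so small that $\|y(\kappa_x)-y(x)\|_2\le\epsilon$ for all $x$.

(ii) Let $G$ be the event that $\Ball(0,\rho+1)$ lies in a single cell $C_z$. Let $n_\pm$ be the numbers of germs in $\Ball(0,R\pm(\rho+1))$. If the germ of highest priority in the larger ball lies in the smaller ball, then $G$ occurs. Given the germs, this has probability $n_-/n_+$. The germ process is stationary and finitely dependent with positive intensity, so $n_-/n_+\to1$ in probability as $R\to\infty$. Choose $R>\rho+1$ such that $G$ has probability at least $1-\epsilon$.

(iii) Take an orthonormal basis $e_1,e_2,\dots$ of $L^2(\Ball(0,R))$. The set $\{\kappa_u:|u|\le R-1\}$ is compact in this space, so $\|\kappa_u-\Pi\kappa_u\|\to0$ uniformly on it as $N\to\infty$. Also, $\|y(g)\|_2\le\|y(0)\|_2[\vol\Ball(0,R)]^{1/2}\|g\|$ for $g$ in this space. Choose $N$ such that
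\[
\|\kappa_u-\Pi\kappa_u\|+\|y(\kappa_u-\Pi\kappa_u)\|_2\le\epsilon,\qquad |u|\le R-1 .
\]

(iv) Put $\vect\eta=(y(e_1),\dots,y(e_N))$. By Result \ref{res:approx}, choose $\vect\xi$, coupled with $y$, such that $\E|\vect\xi-\vect\eta|^2\le\epsilon^2/\|\kappa\|^2$.

Construct the leaf field with an independent copy $(y_z,\vect\eta_z,\vect\xi_z,Z_z)$ at each germ. On $G$, let $z$ be the covering germ and put $y'(x)=y_z(x-z)$. Off $G$, let $y'$ be an independent copy of $y$. Since $G$ and $z$ depend only on the germs and priorities, and $y$ is stationary, $y'$ has the law of $y$.

On $G$, take $|x|\le\rho$ and put $u=x-z$. Then $|u|\le R-1$ and $r(x)=w_z(\kappa_u)$, so
\begin{align*}
r(x)-y'(x)={}&Z_z(\kappa_u-\Pi\kappa_u)-y_z(\kappa_u-\Pi\kappa_u)\\
&+(\vect\xi_z-\vect\eta_z)^T\langle\kappa_u,\vect e\rangle+[y_z(\kappa_u)-y_z(u)].
\end{align*}
Given the germs and priorities, this has root mean square at most $3\epsilon$, by (iii), (iv) and (i). Hence $\E\{|r(\theta)-y'(\theta)|1_G\}\le3\epsilon|\theta|$ for every $\theta$ concentrated on $\Ball(0,\rho)$. Taking $\rho=j$ and $\epsilon=1/j$ defines the required fields $r_j$.
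\end{Proo}

\begin{Proo}{Theorem \ref{th:post}}
Fix $\vect t$ and put
\[
\psi(\vect\mu,\vect d)=\phi_{n_d}(\vect d;\matr H\vect\mu,\matr S)\exp\{\vect t^T\vect\mu_{r|d}+\tfrac12\vect t^T\matr\Sigma_{r|d}\vect t\}.
\]
For real $\vect\omega$ and $\vect s=\vect t+i\matr H^T\vect\omega$, Gaussian conditioning gives
\[
\int e^{i\vect\omega^T\vect d}\,\psi(\vect\mu,\vect d)\,d\vect d=\exp\{\vect s^T\vect\mu+\tfrac12\vect s^T\matr\Sigma\vect s-\tfrac12\vect\omega^T\matr\Sigma_{d|r}\vect\omega\}.
\]
Apply $P(\nabla_\mu)$ to both sides. The right side is multiplied by $P(\vect s)$. By Expression \ref{eq:mgf}, extended to complex arguments, it becomes $\E\exp\{\vect t^T\vect r+i\vect\omega^T\vect d\}$ under the Hermite Gaussian prior. Uniqueness of Fourier transforms gives, for almost every $\vect d$,
\begin{align}\label{eq:conj}
f(\vect d)\,\E\{e^{\vect t^T\vect r}|\vect d\}=P(\nabla_\mu)\,\psi(\vect\mu,\vect d).
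\end{align}
By using rational $\vect t$ and continuity, one null set serves for all $\vect t$. If $\matr\Sigma_{d|r}$ is non-singular, both sides are continuous in $\vect d$, and no null set is needed.

Direct expansion gives
\[
\psi(\vect\mu+\vect\delta,\vect d)=\psi(\vect\mu,\vect d)\exp\{\vect\delta^T\vect v-\tfrac12\vect\delta^T\matr B\vect\delta\},\qquad \vect v=\vect a+(\matr I_n-\matr B\matr\Sigma)\vect t .
\]
The last exponential equals $\exp\{-\frac12\nabla_v^T\matr B\nabla_v\}e^{\vect\delta^T\vect v}$. Applying $P(\nabla_\delta)$ to it at $\vect\delta=\vect 0$ therefore gives $Q(\vect v)$. So the right side of Expression \ref{eq:conj} is $\psi(\vect\mu,\vect d)Q(\vect v)$. Setting $\vect t=\vect 0$ gives $f(\vect d)$, and division gives the posterior.

For a field, apply this to the observed responses together with any others on the window. With non-singular $\matr\Sigma_{d|r}$ the posterior is absolutely continuous with respect to the prior, so it has continuous paths.
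\end{Proo}

\section{Parameter Count}

Work on the $\sigma$-field generated by $r$, and let $U_h$ denote translation by $h$. It is a strongly continuous unitary group on a separable $L^2$ space. Three facts are needed.

\begin{Res}[Rank]\label{res:rank}
Let $p(W)\le p$ and $x_1,\dots,x_n\in W$. Consider $p+1$ moments, or $p+1$ cumulants, of $\sum_ia_ir(x_i)$ as polynomials in $\vect a$. Their Jacobian matrix has rank at most $p$ everywhere.
\end{Res}

\begin{Proo}{Result \ref{res:rank}}
Otherwise the image of this polynomial map has an interior point in $\R^{p+1}$. By Definition \ref{def:p}, the image is covered by countably many locally Lipschitz images of subsets of $\R^p$. These are Lebesgue null sets, a contradiction.
\end{Proo}

\begin{Res}[Cumulants]\label{res:marc}
A law with finite moments of all orders and only finitely many non-zero cumulants is Gaussian, possibly degenerate.
\end{Res}

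\begin{Proo}{Result \ref{res:marc}}
The moments are the derivatives at zero of the exponential of a polynomial, which is an entire function. So the characteristic function is the exponential of a polynomial. By the theorem of \citet{Marc}, such a polynomial has degree at most two.
\end{Proo}

\begin{Res}[Decoupling]\label{res:dec}
There is a sequence $h^{(1)},h^{(2)},\dots$ in $\R^m$ such that $U_{h^{(j)}}X\to\E\{X|\mathcal K\}$ weakly in $L^2$ for every $X\in L^2$.
\end{Res}

\begin{Proo}{Result \ref{res:dec}}
The closed span of the eigenfunctions is $L^2(\mathcal K)$, and spectral measures on its orthogonal complement have no atoms; see \citet{EW}. Fix $\epsilon>0$. For finitely many eigenfrequencies $\omega$, the set of $h$ with all $|e^{i\omega^Th}-1|<\epsilon$ has positive density, by equidistribution in a closed subgroup of a torus. For finitely many pairs $X,X'$ in the complement, the set of $h$ with some $|\E\{X'U_hX\}|>\epsilon$ has density zero, by Wiener's lemma. Choose $h$ in the first set and outside the second. Separability and a diagonal argument give the sequence.
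\end{Proo}

\begin{Proo}{Theorem \ref{th:count}}
\textbf{Item A.} Let $p=\sup_Wp(W)$, and let $\zeta$ be a finite linear combination of point values. For $h_1,\dots,h_n\in\R^m$, consider the polynomials
\[
m_k^h(\vect a)=\E\Big(\sum_{i=1}^na_iU_{h_i}\zeta\Big)^k,\qquad k=1,\dots,n .
\]
By Result \ref{res:rank}, their Jacobian matrix has rank at most $p$. Their coefficients are multiples of $\E\prod_iU_{h_i}\zeta^{k_i}$.

Let $h_n$ run through the sequence of Result \ref{res:dec}, then $h_{n-1}$, and so on. At each step the remaining factors form a fixed element of $L^2$. The coefficients therefore converge to the same multiples of $\E\prod_i\E\{\zeta^{k_i}|\mathcal K\}$. The limits $m_k(\vect a)$ are the moments of $\sum_ia_i\zeta_i$, where, given $\mathcal K$, the $\zeta_i$ are independent with the conditional law of $\zeta$. Vanishing of minors passes to the limit, so the Jacobian matrix of $(m_1,\dots,m_n)$ has rank at most $p$.

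Let $c_j$ be the $j$th conditional cumulant of $\zeta$ given $\mathcal K$; it has finite moments of all orders. The $j$th conditional cumulant of $\sum_ia_i\zeta_i$ is $c_j\pi_j(\vect a)$, where $\pi_j(\vect a)=\sum_ia_i^j$. By the moment-cumulant formula, $m_k=M_k(\pi_1,\dots,\pi_k)$ with
\[
M_k(u_1,\dots,u_k)=\sum_{\mathcal P}\E\prod_{b\in\mathcal P}c_{|b|}u_{|b|},
\]
where $\mathcal P$ runs over the partitions of $\{1,\dots,k\}$. The polynomials $M_k$ do not depend on $n$.

The map $\vect a\mapsto(\pi_1,\dots,\pi_n)$ is a local diffeomorphism where the $a_i$ are distinct. So the Jacobian matrix of $(M_1,\dots,M_n)$ has rank at most $p$ on an open set, and hence everywhere. As $n$ is arbitrary, the gradients of all the $M_k$ span a space of dimension at most $p$ over the field of rational functions. This space is spanned by the gradients of $M_1,\dots,M_J$ for some $J$, and these involve only $u_1,\dots,u_J$. Consequently no $M_k$ depends on any $u_j$ with $j>J$.

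The coefficient of $u_j^2$ in $M_{2j}$ is $\frac12\binom{2j}{j}\E c_j^2$. Thus $c_j=0$ almost surely for $j>J$, and $\zeta$ is conditionally Gaussian by Result \ref{res:marc}. Apply this to the countably many rational combinations of any given point values. By the Cram\'er--Wold device, these point values are jointly Gaussian given $\mathcal K$.

\medskip
\textbf{Item B.} Choose a non-Gaussian linear combination $\zeta$ of point values, located in a cube of side $b$. Let $\ell$ be the range of $r$. The cube $[0,L]^m$ carries $n=\lfloor L/(b+\ell+1)\rfloor^m$ independent translates $\zeta_1,\dots,\zeta_n$ of $\zeta$. By Result \ref{res:marc}, there are orders $k_1<\dots<k_n$ at which the cumulants $c_k$ of $\zeta$ are non-zero. The corresponding cumulants of $\sum_ia_i\zeta_i$ are $c_{k_j}\sum_ia_i^{k_j}$. Their Jacobian determinant is
\[
\prod_jk_jc_{k_j}\times\det\big[a_i^{k_j-1}\big]_{i,j}.
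\]
This is a non-zero polynomial, because the $n!$ monomials in the determinant are distinct. Result \ref{res:rank} gives $p([0,L]^m)\ge n$.
\end{Proo}

\section{Selection Gaussian Model}

In Definition \ref{def:S} we may take each $\mathcal A_j$ to be a union of open intervals with disjoint closures. We discard the coordinates with $\mathcal A_j=\R$, so that each $\mathcal A_j$ has a finite, non-empty boundary. Regression on $\vect\nu$ represents a selection Gaussian vector as
\begin{align}\label{eq:add}
\vect v+\matr\Delta\vect\nu_A,\qquad \vect\nu_A=[\vect\nu|\vect\nu\in\mathcal A],
\end{align}
with $\vect v$ Gaussian and independent of $\vect\nu_A$.

\begin{Res}[Index]\label{res:index}
Let $\zeta=v+\vect\delta^T\vect\nu_A$ be a scalar of this form, with characteristic function $\varphi$. Let $q$ be the number of non-zero $\delta_j$. Then
\begin{align*}
\Var v&=-\limsup_{s\to\infty}\frac{2\log|\varphi(s)|}{s^2}, &
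q&=-\limsup_{s\to\infty}\frac{\log|\varphi(s)|+\frac12s^2\Var v}{\log s}.
\end{align*}
Thus $q$ depends only on the law of $\zeta$, and $q=0$ if and only if $\zeta$ is Gaussian.
\end{Res}

\begin{Proo}{Result \ref{res:index}}
The case $q=0$ is clear. Otherwise let $I=\{j:\delta_j\neq0\}$. The $I$-coordinates of $\vect\nu_A$ have pdf $f(\vect u)\prod_{j\in I}1_{\mathcal A_j}(u_j)$. Here $f$ is a Gaussian pdf integrated over the remaining sets $\mathcal A_j$, up to a constant. It is strictly positive and smooth, and all its derivatives decay rapidly.

Integrate by parts once in each $u_j$, $j\in I$. Every term that still contains an integral tends to zero by the Riemann--Lebesgue lemma. Hence, as $s\to\infty$,
\[
\E e^{is\vect\delta^T\vect\nu_A}=\frac{\Psi(s)+o(1)}{s^q\prod_{j\in I}(i\delta_j)},\qquad
\Psi(s)=\sum_{\vect b}\pm f(\vect b)\,e^{is\sum_{j\in I}\delta_jb_j},
\]
where $\vect b$ runs over $\prod_{j\in I}\partial\mathcal A_j$. Exactly one $\vect b$ maximizes $\sum_j\delta_jb_j$, so its term cannot cancel. Therefore $\Psi$ is a non-zero trigonometric sum, and $0<\limsup_{s\to\infty}|\Psi(s)|<\infty$. Multiplying by the characteristic function of $v$ gives both formulas.
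\end{Proo}

\begin{Proo}{Theorem \ref{th:sel}}
Let $V$ be the space of integrable kernels with bounded support, or, for the last assertion of the theorem, of finite combinations of point masses. Let $V_W$ consist of the elements concentrated on $W$, and let $T_h$ be translation on $V$. Write $q(\theta)$ for the index of $r(\theta)$.

On a finite-dimensional subspace $E\subset V$, apply Expression \ref{eq:add} to the responses of a basis. By Result \ref{res:index},
\begin{align}\label{eq:q}
q(\theta)=\#\{j:\Delta_j(\theta)\ne0\},\qquad\theta\in E,
\end{align}
for finitely many non-zero linear forms $\Delta_j$ on $E$. So $q$ is subadditive and unchanged by non-zero scaling. By stationarity, it is also unchanged by translation.

\medskip
\textbf{Step 1: $q$ is bounded on each $V_W$.} For point masses this is assumed. For kernels, let $W$ be a cube, so that $V_W=L^1(W)$ is a separable Banach space. The characteristic function of $r(\theta)$ is jointly continuous in its argument and in $\theta$. The formulas of Result \ref{res:index} therefore show that $q$ is Borel measurable. By Baire's theorem, some set $\{q\le j\}$ is non-meagre. By Pettis' theorem, the difference set of a non-meagre Borel set is a neighbourhood of the origin \citep[Theorem 9.9]{Kec}. Hence $q\le2j$ near the origin, and by scaling on all of $V_W$.

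\medskip
\textbf{Step 2: global forms.} Let $\Lambda_E$ be the set of lines spanned by the forms in Expression \ref{eq:q}. The union of their kernels is the set where $q$ is below its maximum on $E$, so $\Lambda_E$ is determined by $q$. It follows that for $E\subset E'$, the non-zero restrictions of the lines in $\Lambda_{E'}$ make up $\Lambda_E$.

Let $\Lambda$ be the set of non-zero linear forms on $V$ whose restriction to each finite-dimensional $E$ is zero or spans a line in $\Lambda_E$. This set is translation invariant. It has two further properties.

(a) \emph{$q(\theta)=0$ if and only if all forms in $\Lambda$ vanish at $\theta$.} If $q(\theta)=0$, take $E$ to be the span of $\theta$. Suppose instead that $q(\theta)>0$. For each $E$ containing $\theta$, consider the forms on $E$ that span a line in $\Lambda_E$ and equal one at $\theta$. These sets are finite and non-empty, and restriction maps them into each other. Their inverse limit is non-empty, and its elements are forms in $\Lambda$ that equal one at $\theta$.

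(b) \emph{Up to scaling, only finitely many forms in $\Lambda$ are non-zero on $V_W$.} Take $n$ pairwise non-proportional such forms. Choose $\theta\in V_W$ at which none of them vanishes, and a finite-dimensional $E$ containing $\theta$ on which they remain pairwise non-proportional. Then $q(\theta)\ge n$, so $n$ is bounded by Step 1.

\medskip
\textbf{Step 3: each $\Delta\in\Lambda$ satisfies $\Delta\circ T_h=c_\Delta(h)\Delta$ with $c_\Delta(h)>0$.} By (b), the forms $\Delta\circ T_{h'}$ with $|h'|\le1$ span at most $M$ different lines, for some finite $M$. Given $h$, choose $n\ge M$ with $n|h|/n!\le1$. Two of the forms $\Delta\circ T_{jh/n!}$, $j=0,\dots,n$, are proportional. So $\Delta\circ T_{jh/n!}$ is proportional to $\Delta$ for some $j$ with $1\le j\le n$. Since $j$ divides $n!$, the same holds for $\Delta\circ T_h$. Finally, $c_\Delta(h)=c_\Delta(h/2)^2>0$.

\medskip
\textbf{Step 4: $q(T_h\theta-\theta)=0$ for all $\theta$ and $h$.} Write $T=T_h$. By (b), the numbers $c_\Delta(h)$ with $\Delta(\theta)\neq0$ form a finite set. Let $c_1,\dots,c_J$ be those different from one, and put
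\[
\theta'=(T-c_1)\cdots(T-c_J)(T-1)\theta .
\]
All forms in $\Lambda$ vanish at $\theta'$ and at its translates. By (a), every finite combination of the $T^j\theta'$, $j\in\mathbb Z$, has a Gaussian response.

The operator $T$ is an invertible isometry in total variation norm, and each $c_l$ is positive and different from one. So $T-c_l$ is inverted by a norm convergent geometric series in $T$ or $T^{-1}$. Thus $(T-1)\theta$ is a total variation limit of such combinations. Its response is a mean-square limit of Gaussian variables, and is Gaussian.

\medskip
\textbf{Step 5: conclusion.} Let $\beta$ be the mean-square limit of the averages of $r$ over large cubes. For $\theta\in V$ with total mass $\bar\theta$, the mean ergodic theorem and mean-square continuity give finite averages $\theta_j$ of translates of $\theta$ with $r(\theta_j)\to\bar\theta\beta$. By Step 4 and subadditivity, $q(\theta-\theta_j)=0$. Put $r_G=r-\beta$. Then $r_G(\theta)=\lim_jr(\theta-\theta_j)$ is Gaussian for every $\theta\in V$. By mean-square continuity, $r_G$ is a stationary Gaussian field.

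It remains to prove independence. Let $\theta^0\in V$ have total mass zero and $q(\theta^0)=0$, and choose $\chi_l\in V$ with $r(\chi_l)\to\beta$. In Expression \ref{eq:add} for the pair $(r(\chi_l),r(\theta^0))$, the second row of $\matr\Delta$ is zero. Therefore
\[
\E e^{isr(\chi_l)+itr(\theta^0)}=\E e^{isr(\chi_l)}\times\E e^{itr(\theta^0)}\times e^{-st\Cov(r(\chi_l),\,r(\theta^0))}.
\]
Since $\beta$ is translation invariant, $\Cov(\beta,r(x))$ does not depend on $x$. The covariance above thus tends to $\Cov(\beta,r(\theta^0))=0$, and $\beta$ is independent of $r(\theta^0)$. Taking $\theta^0=\theta-\theta_j$ and passing to the limit shows that $\beta$ is independent of every $r_G(\theta)$. By linearity and mean-square continuity, it is independent of the field $r_G$. If $r$ is ergodic, $\beta$ is constant and $r$ is Gaussian.
\end{Proo}

\end{document}
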